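\documentclass{amsart}

\usepackage{amssymb, amsmath}
\usepackage{mathrsfs}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathscr F}}
\renewcommand{\O}{\Omega}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\calL}{{\mathscr L}}
\newcommand{\calZ}{{\mathscr Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\umd}{\textsc{umd}}

\begin{document}

\title[Representation theorems and backward equations]{It\^o's representation theorem and backward stochastic differential equations in Banach spaces}
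\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Martingale representation, backward stochastic differential equations, Doob representation theorem, Girsanov theorem, Clark formula, martingale cotype, uniform convexity}

\subjclass[2020]{Primary: 60H05 Secondary: 46B09, 60B11, 60G44, 60H10}

\begin{abstract}
We determine the Banach spaces in which the classical martingale representation theorems are valid. Each of the following holds in $E$ if and only if $E$ has an equivalent $2$-uniformly convex norm: It\^o's representation of Brownian martingales, Doob's representation of continuous martingales, Girsanov's theorem, existence for Lipschitz backward stochastic differential equations, and uniqueness for these equations. In every other separable space, for instance in $L^p$ with $p>2$, a generic Brownian martingale has no integrand, and a single backward equation with Lipschitz driver and zero terminal value has bounded solutions starting from every point. We also prove that Clark's formula for Lipschitz functionals needs no Radon--Nikod\'ym property. It holds exactly in the spaces which do not contain $c_0$.
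\end{abstract}

\maketitle

\section{Introduction}

A large part of stochastic calculus depends on the fact that a martingale can be differentiated with respect to Brownian motion. It\^o \cite{Ito} proved that every square integrable martingale of a Brownian filtration is a stochastic integral. Doob \cite{Doob} obtained the same conclusion, on an extended probability space, for continuous martingales with absolutely continuous quadratic variation. The theory of backward stochastic differential equations, founded by Pardoux and Peng \cite{PP} and carried over to Hilbert spaces by Hu and Peng \cite{HP}, is built on It\^o's theorem.

To describe the problem in infinite dimensions, let $E$ be a Banach space, let $W$ be a Brownian motion, and let $\xi$ be an $E$-valued functional of $W$. We ask whether there is an $E$-valued process $Z$ such that
\begin{equation}\label{eq:introrep}
\E(\xi|\F_t^W)=\E\xi+\int_0^t Z_s\,dW_s,\qquad t\in[0,1].
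\end{equation}
More generally, for a Lipschitz function $f:E\to E$ we ask whether the equation
\begin{equation}\label{eq:introbsde}
Y_t=\xi+\int_t^1 f(Z_s)\,ds-\int_t^1 Z_s\,dW_s,\qquad t\in[0,1],
\end{equation}
has exactly one adapted solution $(Y,Z)$. For \eqref{eq:introbsde} to make sense, $Z$ must have values in $E$.

Ondrej\'at and Veraar \cite{OV} distinguish three representation problems in Banach spaces. They solve the terminal value problem in every space by extending Dudley's theorem \cite{Dud}: every $\xi$ is a stochastic integral, provided one does not ask the indefinite integral to be a martingale. The other two problems are those of It\^o and Doob, and the known answers are conditional.
\begin{enumerate}[(i)]
\item In \umd{} spaces, van Neerven, Veraar and Weis \cite{NVW} obtain \eqref{eq:introrep} with a random $\g$-radonifying operator in place of $Z$. This operator is given by a process if $E$ also has cotype $2$. Without cotype $2$ it need not be, by a theorem of Rosi\'nski and Suchanecki \cite{RS}. A Clark--Ocone formula in this setting is proved in \cite{MN}.
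\item Doob's theorem holds for cylindrical martingales in separable Banach spaces \cite{Ond05, Ond07}, and in the strong sense in \umd{} spaces \cite{OV}; see also \cite{Det}. In \cite{Ond05, Ond07, OV} the covariation is assumed to have an operator-valued density.
\item L\"u and van Neerven \cite{LN} solve backward evolution equations in \umd{} spaces under hypotheses formulated in $\g$-norms.
\end{enumerate}

We show that these questions have a common answer, which does not involve the \umd{} property. It\^o's theorem, Doob's theorem without the density assumption, Girsanov's theorem and the Pardoux--Peng theorem each hold in $E$ if and only if $E$ has martingale cotype $2$. By a theorem of Pisier \cite{Pis75}, this means that $E$ has an equivalent $2$-uniformly convex norm.

The obstruction is easy to see in $\ell^p$ with $p>2$. Choose $(a_n)$ in $\ell^p$ but not in $\ell^2$. Run a Brownian motion in the first coordinate until it reaches $\pm a_1$, then in the second coordinate until it reaches $\pm a_2$, and so on. The resulting martingale has an integrand of norm one for all time, and yet it never leaves the ball of radius $\|(a_n)\|_{\ell^p}$. We prove that such a martingale exists in every space without martingale cotype $2$. In \eqref{eq:introbsde} it allows $Z$ to produce a drift while producing almost no noise. For a suitable $f$ the solution can then be steered from any initial value to any terminal value.

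\medskip

\noindent\textbf{Overview: }
The spaces in which It\^o's theorem holds are characterized in Theorem \ref{thm:Ito}. Doob's and Girsanov's theorems are treated in Theorem \ref{thm:Doob}. Theorem \ref{thm:BSDE} gives the characterization for backward equations, and Theorem \ref{thm:flex} shows how completely uniqueness breaks down in all other spaces. In Theorem \ref{thm:Clark} we determine how much less geometry is needed when $\xi$ is a Lipschitz functional of the Brownian path. Auxiliary facts on stochastic integrals and martingale cotype are given in two appendices.

\medskip

\noindent\textbf{Convention:} Vector spaces are real, random variables are strongly measurable, and filtrations satisfy the usual conditions. We write $W$ for a real Brownian motion, $W_H$ for a cylindrical Brownian motion on a separable Hilbert space $H$, and $\F^W$, $\F^{W_H}$ for their augmented filtrations. The space $\g(H,E)$ of $\g$-radonifying operators has the norm $\|R\|^2=\E\|\sum_n \g_nRh_n\|^2$, where $(h_n)$ is an orthonormal basis and the $\g_n$ are independent standard Gaussian variables. We identify $\g(\R,E)$ and $\calL(\R,E)$ with $E$. For a Banach space $X$, the progressively measurable elements of $L^2((0,1)\times\O;X)$ form the space $L^2_\F(X)$.

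Let $\Phi$ be an $\calL(H,E)$-valued process such that $\Phi h$ is strongly progressively measurable for each $h\in H$. We say that $\Phi$ \emph{represents} a continuous adapted $E$-valued process $M$ if, for every $x^*\in E^*$, the paths of $\Phi^*x^*$ are locally square integrable and
\[\lb M_t-M_0,x^*\rb=\int_0^t\Phi^*x^*\,dW_H .\]
Since $\Phi$ acts into a separable subspace, it is determined by $M$ almost everywhere. This is the weakest reasonable meaning of $M-M_0=\int\Phi\,dW_H$. For square integrable martingales of a Brownian filtration it implies stochastic integrability in the norm of $E$, whatever $E$ is (Lemma \ref{lem:dense}).

The space $E$ has \emph{martingale cotype $2$} if there is a constant $C$ such that
\begin{equation}\label{eq:cotype}
\sum_{k=1}^n\E\|f_k-f_{k-1}\|^2\le C^2\,\E\|f_n\|^2
\end{equation}
for all $E$-valued $L^2$-martingales with $f_0=0$. A space without this property has a separable subspace without it.

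\section{It\^o's representation theorem}\label{sec:Ito}

In this section all filtrations are Brownian. For $\xi\in L^2(\O,\F_1^{W_H};E)$, the \emph{martingale of $\xi$} is the continuous version of $t\mapsto\E(\xi|\F^{W_H}_t)$.

\begin{theorem}\label{thm:Ito}
For a Banach space $E$ the following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item $E$ has martingale cotype $2$.
\item For every $H$ and every $\xi\in L^2(\O,\F_1^{W_H};E)$ there is a unique stochastically integrable $Z\in L^2_\F(\g(H,E))$ such that $\xi=\E\xi+\int_0^1Z\,dW_H$.
\item For every $\xi\in L^\infty(\O,\F_1^W;E)$, the martingale of $\xi$ is represented by an $E$-valued process.
\item No process $Z:\R_+\times\O\to E$ with $\|Z\|\equiv1$ represents a uniformly bounded $\F^W$-martingale.
\end{enumerate}
In this case the process in {\rm(2)} satisfies, with $C$ as in \eqref{eq:cotype},
\begin{equation}\label{eq:Zbound}
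\|Z\|_{L^2_\F(\g(H,E))}\le C\|\xi-\E\xi\|_{L^2(\O;E)}.
\end{equation}
If $E$ is separable and {\rm(1)} fails, then the $\xi$ whose martingale is represented by an $E$-valued process form a meager subset of $L^\infty(\O,\F^W_1;E)$.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item The spaces $L^p$ and the Schatten classes $S^p$ have martingale cotype $2$ for $1<p\le2$. In infinite dimensions they fail it for $p=1$ and $p>2$, and so does every nonreflexive space. Bourgain's construction \cite{Bou} yields spaces of martingale cotype $2$ which are not \umd.
\item The implication (1)$\Rightarrow$(2) is short, and for \umd{} spaces it is contained in \cite{NVW}. Deterministic integrands detect only the failure of Rademacher cotype $2$ \cite{RS}. Thus they say nothing about $L^1$ or $S^1$, where Theorem \ref{thm:Ito} shows that representation fails.
\item By stopping, (2) extends to continuous $\F^{W_H}$-local martingales. The paths of $Z$ are then in $L^2(0,1;\g(H,E))$ almost surely.
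\end{enumerate}
\end{remark}

The proof uses three lemmas. Call $(\psi,\sigma)$ an \emph{$\e$-pair} if $\sigma$ is a finite $\F^W$-stopping time, $\psi$ is an $\F^W$-progressively measurable process with finitely many values in $E$, and almost surely
\[\|\psi_t\|=\one_{\{t<\sigma\}},\qquad \Big\|\int_0^t\psi\,dW\Big\|\le\e,\qquad t\ge0.\]
We regard $\psi$ and $\sigma$ as functionals of the path, so that they can be applied to any Brownian motion.

\begin{lemma}\label{lem:pair}
If $E$ does not have martingale cotype $2$, then for every $\e>0$ there is an $\e$-pair with $\P(\sigma\ge1)\ge\frac12$.
\end{lemma}

\begin{proof}
{\em Step 1:} We construct $1$-pairs with $\E\sigma$ arbitrarily large, by a Skorokhod embedding as in \cite{Gar}. By Lemma \ref{lem:goodlambda} there are Paley--Walsh martingales
\[f_k=\sum_{j\le k}r_jv_j(r_1,\dots,r_{j-1}),\qquad 0\le k\le n,\]
in the unit ball of $E$ for which $\sum_j\E\|v_j\|^2$ is arbitrarily large. After a small perturbation we may assume that the $v_j$ never vanish.

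Put $\tau_0=0$. Suppose that $\tau_{j-1}$ and $r_1,\dots,r_{j-1}$ have been defined. Let $\tau_j$ be the first time after $\tau_{j-1}$ at which $|W_t-W_{\tau_{j-1}}|=\|v_j\|$, and let $r_j$ be the sign of $W_{\tau_j}-W_{\tau_{j-1}}$. The $r_j$ are independent symmetric signs. Put $\psi=v_j/\|v_j\|$ on $[\tau_{j-1},\tau_j)$, and put $\psi=0$ from $\sigma=\tau_n$ on.

During $[\tau_{j-1},\tau_j]$ the integral of $\psi$ stays on the segment with endpoints $f_{j-1}\pm v_j$, and hence in the unit ball. Moreover $\E\sigma=\sum_j\E\|v_j\|^2$.

{\em Step 2:} Let $T>0$, and suppose that every $2$-pair satisfies $\P(\sigma>T)\le\frac12$. Take a pair from Step 1 and freeze the Brownian path up to time $mT$. If $\sigma>mT$, then $(\psi_{mT+\cdot},\sigma-mT)$ is a $2$-pair for the Brownian motion $W_{mT+\cdot}-W_{mT}$. Consequently
\[\P(\sigma>(m+1)T)\le\tfrac12\P(\sigma>mT),\qquad m\ge0.\]
This gives $\E\sigma\le2T$, contrary to Step 1. So there is a $2$-pair with $\P(\sigma>T)>\frac12$. Take $T=4/\e^2$ and apply Brownian scaling.
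\end{proof}

Finitely many values are not enough to keep the speed equal to one with certainty. This is achieved by using one pair after another.

\begin{lemma}\label{lem:concat}
For $n\ge1$ let $(\psi^n,\sigma^n)$ be a $2^{-n}$-pair with $\P(\sigma^n\ge1)\ge\frac12$. For all $s\ge0$ and $m\ge1$ there is a progressively measurable process $\chi$ on $[s,\infty)$, taking its values among those of the $\psi^n$, such that almost surely
\[\|\chi_t\|=1,\qquad\Big\|\int_s^t\chi\,dW\Big\|\le2^{1-m},\qquad t\ge s.\]
\end{lemma}

\begin{proof}
Apply the $m$-th pair to $W_{s+\cdot}-W_s$. When its stopping time is reached, apply the $(m+1)$-st pair to the Brownian motion restarted at that time, and continue in this way. By the strong Markov property the durations are independent, and each is at least $1$ with probability at least $\frac12$. Their sum is therefore infinite almost surely. On a bounded interval the integral is a finite sum of integrals with finite dimensional values, and its norm is at most $\sum_{n\ge m}2^{-n}$.
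\end{proof}

Assume for the moment that $E$ is separable, and fix a norming sequence $(x_n^*)$ in the unit ball of $E^*$. For $\xi\in L^2(\O,\F_1^W;E)$ let $z_n(\xi)\in L^2_\F(\R)$ be the It\^o integrand of $\lb\xi,x_n^*\rb$, and put
\begin{equation}\label{eq:G}
G(\xi)=\sup_{n\ge1}|z_n(\xi)|.
\end{equation}
If $Z$ represents the martingale of $\xi$, then $G(\xi)=\|Z\|<\infty$ almost everywhere. Below, $\mu$ denotes the measure $dt\otimes\P$ on $(0,1)\times\O$.

\begin{lemma}\label{lem:Baire}
Let $E$ be separable, let $X$ be a Banach space, and let $J:X\to L^2(\O,\F_1^W;E)$ be bounded and linear. Suppose that there are $u\in X$ of arbitrarily small norm with $G(Ju)=1$ almost everywhere. Then $G(Jv)=\infty$ almost everywhere for all $v$ in a dense $G_\delta$ subset of $X$.
\end{lemma}

\begin{proof}
Let $U_m=\{v\in X:\mu(G(Jv)>m)>1-1/m\}$. By Baire's theorem it suffices to show that each $U_m$ is open and dense.

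If $v\in U_m$, then $\mu(\max_{n\le N}|z_n(Jv)|>m+\theta)>1-1/m$ for some $N$ and $\theta>0$. Since $v\mapsto z_n(Jv)$ is continuous into $L^2(\mu)$, a neighborhood of $v$ lies in $U_m$.

Now let $v\in X$, $\e>0$ and $K>2m^2$. Choose $u$ with $\|u\|\le\e$ and $G(Ju)=K$ almost everywhere. At almost every point of $(0,1)\times\O$, the set
\[\Big\{a\in[0,1]:\ \sup_n|z_n(Jv)+az_n(Ju)|\le m\Big\}\]
has diameter at most $2m/K<1/m$. By Fubini's theorem, $v+au\in U_m$ for some $a\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ito}]
(1)$\Rightarrow$(2): Let $\Phi=\sum_k\one_{(t_{k-1},t_k]}\Phi_k$ be an elementary process, as defined in Appendix \ref{app:int}. Its integrals over the intervals $(t_{k-1},t_k]$ are martingale differences, and
\[\E\Big\|\int_{t_{k-1}}^{t_k}\Phi\,dW_H\Big\|^2=(t_k-t_{k-1})\,\E\|\Phi_k\|_{\g(H,E)}^2.\]
Hence \eqref{eq:cotype} gives
\[\|\Phi\|_{L^2_\F(\g(H,E))}\le C\Big\|\int_0^1\Phi\,dW_H\Big\|_{L^2(\O;E)}.\]
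By Lemma \ref{lem:dense} there are elementary processes $\Phi^n$ whose integrals tend to $\xi-\E\xi$ in $L^2(\O;E)$. The estimate shows that $(\Phi^n)$ converges in $L^2_\F(\g(H,E))$. The limit $Z$ satisfies \eqref{eq:Zbound} and represents the martingale of $\xi$. It is stochastically integrable by Lemma \ref{lem:dense}. Uniqueness follows from the scalar It\^o isometry.

(2)$\Rightarrow$(3) is clear.

(1)$\Rightarrow$(4): The above argument works on $[0,T]$ with the same constant. If $\|Z\|\equiv1$ and $Z$ represents a bounded martingale $M$, it gives $T\le C^2\E\|M_T-M_0\|^2$ for all $T$. This is impossible.

Finally, assume that (1) fails. By Lemmas \ref{lem:pair} and \ref{lem:concat}, (4) fails. The same lemmas provide random variables $\eta=\int_0^1\chi\,dW$ of arbitrarily small $L^\infty$-norm with $G(\eta)=1$. If $E$ is separable, Lemma \ref{lem:Baire} with $X=L^\infty(\O,\F_1^W;E)$ proves the last assertion of the theorem, and so (3) fails.

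For general $E$, apply this to a separable subspace without martingale cotype $2$, and extend the functionals $x_n^*$ to $E$ by the Hahn--Banach theorem. We obtain a bounded $\xi$ with $G(\xi)=\infty$ almost everywhere. An $E$-valued representing process would satisfy $\|Z\|\ge G(\xi)$, so again (3) fails.
\end{proof}

\section{Doob's representation theorem and Girsanov's theorem}\label{sec:Doob}

We now allow arbitrary filtrations. In \cite[Theorem 5.1]{OV} one is given a process $g$ such that $[\lb M,x^*\rb]=\int_0^\cdot\|g^*x^*\|^2\,ds$ for all $x^*$. The next result says when such a process exists automatically.

\begin{theorem}\label{thm:Doob}
For a Banach space $E$ the following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item $E$ has martingale cotype $2$.
\item Let $M$ be a continuous $E$-valued local martingale such that $[\lb M,x^*\rb]$ is absolutely continuous for every $x^*\in E^*$. Then, on an extension of the probability space, $M$ is represented by an $\calL(\ell^2,E)$-valued process with respect to a cylindrical Brownian motion.
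\item Let $M$ be a continuous $E$-valued local martingale and let $\Q$ be a probability measure equivalent to $\P$. Then $M$ is the sum of a $\Q$-local martingale and a continuous adapted process of locally finite variation in $E$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item Under (1), every continuous local martingale satisfies the hypothesis of (2) after the time change inverse to $t+A_t$, with $A$ as in Lemma \ref{lem:A} below.
\item If $E$ is also \umd, the process in (2) is stochastically integrable by \cite[Theorem 4.1]{OV}. For a general space and a general filtration we prove only the weak identity.
\end{enumerate}
\end{remark}

We first dominate all the scalar quadratic variations by a single process. The existence of such a process is the basic assumption in \cite{VY}.

\begin{lemma}\label{lem:A}
Let $E$ have martingale cotype $2$ and let $M$ be a continuous $E$-valued local martingale. There is a continuous adapted increasing process $A$ such that, for every $x^*\in E^*$, almost surely
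\[d[\lb M,x^*\rb]\le\|x^*\|^2\,dA.\]
\end{lemma}

\begin{proof}
We may assume that $M_0=0$ and that the norm satisfies \eqref{eq:convex}. If $d$ is a centered $E$-valued random variable and $x\in E$, then Jensen's inequality and \eqref{eq:convex} give
\[\|x\|^2\le\E\|x+\tfrac12d\|^2\le\tfrac12\|x\|^2+\tfrac12\E\|x+d\|^2-\tfrac c4\E\|d\|^2 .\]
Stop $M$ when it leaves a ball, and apply this inequality conditionally. For $s<t$ and $\|x^*\|\le1$ we obtain
\[\E\big(\|M_t\|^2-\|M_s\|^2\,\big|\,\F_s\big)\ge\tfrac c2\,\E\big(\|M_t-M_s\|^2\,\big|\,\F_s\big)\ge\tfrac c2\,\E\big([\lb M,x^*\rb]_t-[\lb M,x^*\rb]_s\,\big|\,\F_s\big).\]
Thus $\frac2c\|M\|^2-[\lb M,x^*\rb]$ is a continuous local submartingale. Let $A$ be the increasing part in the Doob--Meyer decomposition of $\frac2c\|M\|^2$. By uniqueness of this decomposition, $A-[\lb M,x^*\rb]$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Doob}]
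Assume (1). We may suppose that $M_0=0$ and that $E$ is separable. By Proposition \ref{prop:Pisier} the space $E$ is reflexive, so $E^*$ is separable. Let $D=\{y_1^*,y_2^*,\dots\}$ be a dense subset of $E^*$ which is linear over the rationals, and let $A$ be as in Lemma \ref{lem:A}.

(1)$\Rightarrow$(2): Let $a_t$ and $q_t(x^*,y^*)$ be the left derivatives of $A$ and of $[\lb M,x^*\rb,\lb M,y^*\rb]$. Outside a progressively measurable null set, these exist and are finite for all $x^*,y^*\in D$, and
\[0\le q_t(x^*,x^*)\le a_t\|x^*\|^2.\]
Put $q_t=0$ on the null set. Then $q_t$ extends to a bounded positive semidefinite form on $E^*$. By Lemma \ref{lem:A} and approximation, it is a density of the covariation for all $x^*,y^*\in E^*$.

From here the argument is the usual one (cf.\ \cite{Ond05}). Apply the Gram--Schmidt procedure to $(y_n^*)$ with respect to $q_t$, and put $e_n(t)=0$ whenever the vector to be normalized has length zero. The coefficients of $e_n$ in terms of $y_1^*,\dots,y_n^*$ are progressively measurable, and
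\[q_t(e_n,e_m)=\delta_{nm}\one_{\{e_n\ne0\}},\qquad q_t(x^*,x^*)=\sum_nq_t(x^*,e_n)^2,\quad x^*\in E^*.\]
By reflexivity, the formula $\Phi_t^*x^*=(q_t(x^*,e_n))_{n\ge1}$ defines an operator $\Phi_t\in\calL(\ell^2,E)$. Each process $\Phi h$ is strongly progressively measurable by the Pettis theorem.

Extend the probability space by independent Brownian motions $B^n$, and put
\[W^n_t=\int_0^t\lb dM,e_n\rb+\int_0^t\one_{\{e_n=0\}}\,dB^n.\]
The first term is a vector stochastic integral with respect to $(\lb M,y_j^*\rb)_{j\le n}$. By L\'evy's theorem the $W^n$ are independent Brownian motions. Moreover, $d[\lb M,x^*\rb,W^n]=q_t(x^*,e_n)\,dt$. It follows that $\lb M,x^*\rb-\sum_n\int_0^\cdot q_t(x^*,e_n)\,dW^n$ has zero quadratic variation. Hence $\Phi$ represents $M$.

(1)$\Rightarrow$(3): By the scalar Girsanov theorem \cite[Theorem III.3.11]{JS}, there is a continuous real local martingale $L$ such that $\lb M,x^*\rb-[\lb M,x^*\rb,L]$ is a $\Q$-local martingale for every $x^*$. Put $B=A+[L]$. By the Kunita--Watanabe inequality, almost surely
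\[\big|[\lb M,x^*\rb,L]_t-[\lb M,x^*\rb,L]_s\big|\le\|x^*\|(B_t-B_s),\qquad s<t,\ x^*\in D.\]
By reflexivity there is an adapted $E$-valued process $V$ with $\|V_t-V_s\|\le B_t-B_s$ and $\lb V,x^*\rb=[\lb M,x^*\rb,L]$ for $x^*\in D$. Stop the continuous process $M-V$ when it leaves a ball. The stopped process is bounded, and it is a $\Q$-martingale after testing with each $x^*\in D$. It is therefore a $\Q$-martingale.

Now assume that (1) fails. Take the bounded random variable $\xi$ with $G(\xi)=\infty$ almost everywhere from the proof of Theorem \ref{thm:Ito}, and let $M$ be its martingale. All its scalar quadratic variations are absolutely continuous, and $d[\lb M,x_n^*\rb]=z_n(\xi)^2\,dt$. If $M$ were represented by $\Phi$ as in (2), we would have $G(\xi)\le\|\Phi\|<\infty$ almost everywhere. So (2) fails.

Let $d\Q=\exp(W_1-\frac12)\,d\P$, and suppose that $M$ decomposes as in (3), with finite variation part $V$. By uniqueness of the decomposition of real continuous semimartingales,
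\[\lb V_t-V_0,x_n^*\rb=\int_0^tz_n(\xi)\,ds,\qquad n\ge1.\]
Then $G(\xi)$ is bounded almost everywhere by the derivative of the total variation of $V$, which is finite almost everywhere. So (3) fails as well.
\end{proof}

\section{Backward stochastic differential equations}\label{sec:BSDE}

In this section $\F=\F^{W_H}$. Let $S$ be a $C_0$-semigroup on $E$ and let $\xi\in L^2(\O,\F_1;E)$. A \emph{Lipschitz driver} is a function
\[f:[0,1]\times\O\times E\times\g(H,E)\to E\]
which is strongly progressively measurable for fixed $(y,z)$, is Lipschitz in $(y,z)$ uniformly in $(t,\omega)$, and satisfies $f(\cdot,0,0)\in L^2_\F(E)$. We consider the equation
\begin{equation}\label{eq:BSDE}
Y_t=S(1-t)\xi+\int_t^1S(s-t)f(s,Y_s,Z_s)\,ds-\int_t^1S(s-t)Z_s\,dW_H(s).
\end{equation}
A \emph{solution} consists of an adapted $Y\in C([0,1];L^2(\O;E))$ and a process $Z\in L^2_\F(\g(H,E))$ such that \eqref{eq:BSDE} holds for every $t$, after testing with any $x^*\in E^*$. By Lemma \ref{lem:dense}, the stochastic integral then exists in $E$. The choice $S=I$ gives the equation of Pardoux and Peng.

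\begin{theorem}\label{thm:BSDE}
For a Banach space $E$ the following assertions are equivalent:
\begin{enumerate}[\rm(1)]
\item $E$ has martingale cotype $2$.
\item For all $H$, $S$, $\xi$ and all Lipschitz drivers $f$, equation \eqref{eq:BSDE} has exactly one solution.
\item For every bounded $\xi$ and every Lipschitz $f:E\to E$, equation \eqref{eq:introbsde} has at least one solution.
\item For $\xi=0$ and every Lipschitz $f:E\to E$, equation \eqref{eq:introbsde} has at most one solution with $Y$ and $Z$ uniformly bounded.
\end{enumerate}
\end{theorem}

That (3) forces (1) comes directly from Theorem \ref{thm:Ito}. Uniqueness is a different matter, since an integrand is unique in every Banach space whenever it exists. The necessity of (1) for (4) is a consequence of the following stronger result, in which $H=\R$.

\begin{theorem}\label{thm:flex}
Let $E$ be a separable Banach space without martingale cotype $2$. There is a positively homogeneous Lipschitz function $f:E\to E$ with the following property. For all $y\in E$, $\xi\in L^0(\O,\F_1^W;E)$ and $\e>0$ there is a stochastically integrable process $Z$, with paths in $L^1(0,1;E)$, such that
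\[Y_t=y-\int_0^tf(Z_s)\,ds+\int_0^tZ_s\,dW_s\]
satisfies
\[Y_1=\xi\qquad\text{and}\qquad\sup_{t\in[0,1]}\Big\|\int_0^tZ\,dW\Big\|\le\e\qquad\text{almost surely}.\]
If $\xi$ is bounded, $Y$ can be chosen uniformly bounded. If $\xi=0$, both $Y$ and $Z$ can be chosen uniformly bounded.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item In Dudley's theorem \cite[Theorem 3.1]{OV} the initial value can also be prescribed freely, because the stochastic integral is only a local martingale. Here it is a martingale, and an arbitrarily small one.
\item The approximation of $\xi$ along times increasing to $1$ is taken from \cite{Dud, OV}. A related device is used in \cite{LYZ} to write random variables as Lebesgue integrals of adapted processes. The difficulty here is that the drift has to be a fixed function of the integrand.
\end{enumerate}
\end{remark}

The driver will read the direction of the drift from the subspace in which $Z$ lies. In each of these subspaces $Z$ can have any prescribed norm while its integral stays negligible.

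\begin{proof}[Proof of Theorem \ref{thm:flex}]
{\em Step 1:} We construct finite dimensional subspaces $F_{i,n}\subset E$, for $i,n\ge1$, such that
\begin{enumerate}[(a)]
\item $F_{i,n}$ contains the values of a $2^{-n}$-pair with $\P(\sigma\ge1)\ge\frac12$;
\item $\|u\|\le3\|u-v\|$ whenever $u$ and $v$ belong to subspaces with different indices.
\end{enumerate}
We enumerate the indices and use Mazur's argument. Let $F$ be the span of the subspaces already chosen. Take finitely many functionals of norm one whose maximum modulus at each $u\in F$ is at least $\|u\|/2$, and let $E'$ be their common kernel. For $u\in F$ and $v\in E'$ we have $\|u\|\le2\|u-v\|$, and hence $\|v\|\le3\|u-v\|$.

The space $E$ is the direct sum of $E'$ and a finite dimensional space. So $E'$ does not have martingale cotype $2$. Lemma \ref{lem:pair}, applied in $E'$, provides the next subspace.

{\em Step 2:} Let $(d_i)$ be dense in the unit sphere of $E$. Put $K_i=\bigcup_nF_{i,n}$, and define
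\begin{equation}\label{eq:driver}
\rho_i(z)=\big(\|z\|-7\operatorname{dist}(z,K_i)\big)^+,\qquad f(z)=\sum_{i\ge1}\rho_i(z)\,d_i .
\end{equation}
For each $z$ at most one term is nonzero. Otherwise there would be $u\in K_i$ and $v\in K_j$, with $i\ne j$, both at distance less than $\|z\|/7$ from $z$. This gives $3\|u-v\|<\frac67\|z\|<\|u\|$, contrary to (b).

Each $\rho_i$ is positively homogeneous and $8$-Lipschitz. Hence $f$ is positively homogeneous and $16$-Lipschitz. Moreover,
\begin{equation}\label{eq:fonK}
f(z)=\|z\|\,d_i,\qquad z\in K_i.
\end{equation}

{\em Step 3:} Since $\F_1^W$ is generated by the $\F_t^W$ with $t<1$, there are times $0=t_0<t_1<\cdots$ increasing to $1$ and $\F^W_{t_k}$-measurable random variables $\xi_k$ with
\[\sum_k\|\xi_k-\xi\|<\infty\qquad\text{almost surely}.\]
If $\xi$ is bounded, we take the $\xi_k$ to be conditional expectations of $\xi$. If $\xi=0$, we take $t_k=1-2^{-k}$ and $\xi_k=0$. Put $\e_k=4^{-k-1}\e$ and $Y_0=y$.

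Suppose that $Y$ and $Z$ have been defined up to time $t_k$. Let
\[v_k=Y_{t_k}-\xi_k,\qquad a_k=\frac{\|v_k\|}{t_{k+1}-t_k},\]
and let $i$ and $m$ be the least indices such that
\[\big\|v_k-\|v_k\|d_i\big\|\le\e_k/2,\qquad 2^{1-m}a_k\le\e_k/2.\]
They are $\F^W_{t_k}$-measurable. Apply Lemma \ref{lem:concat}, with $s=t_k$ and this $m$, to the pairs in $F_{i,1},F_{i,2},\dots$. This gives a process $\chi$ with values in the unit vectors of $K_i$. Put $Z=a_k\chi$ on $[t_k,t_{k+1})$.

By \eqref{eq:fonK}, on this interval $f(Z)=a_kd_i$. Also
\begin{equation}\label{eq:noise}
\Big\|\int_{t_k}^tZ\,dW\Big\|\le\e_k/2,\qquad t\in[t_k,t_{k+1}].
\end{equation}
Therefore, for $t=t_k+\theta(t_{k+1}-t_k)$ with $\theta\in[0,1]$,
\begin{equation}\label{eq:track}
\big\|Y_t-(1-\theta)Y_{t_k}-\theta\xi_k\big\|\le\e_k .
\end{equation}
In particular $\|Y_{t_{k+1}}-\xi_k\|\le\e_k$.

{\em Step 4:} For $k\ge1$ we have
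\[\int_{t_k}^{t_{k+1}}\|Z\|\,dt=\|v_k\|\le\e_{k-1}+\|\xi_{k-1}-\xi_k\|.\]
So the paths of $Z$ are integrable. By \eqref{eq:noise}, the local martingale $N=\int_0^\cdot Z\,dW$ extends continuously to $t=1$ and is bounded by $\e$. It is thus a martingale on $[0,1]$, and each $\lb N,x^*\rb$ has finite quadratic variation there. Hence $Z$ represents $N$ on $[0,1]$, and it is stochastically integrable by Lemma \ref{lem:dense}.

By \eqref{eq:track}, $Y_t\to\xi$ as $t\uparrow1$, and $Y$ is uniformly bounded if the $\xi_k$ are. If $\xi=0$, then $a_0=2\|y\|$ and $a_k\le2^{k+1}\e_{k-1}\le\e$ for $k\ge1$. In this case $Z$ is uniformly bounded too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BSDE}]
(1)$\Rightarrow$(2): We follow the scheme of \cite{HP}. Let $\calZ:L^2(\O,\F_1;E)\to L^2_\F(\g(H,E))$ be the bounded operator $\xi\mapsto Z$ of Theorem \ref{thm:Ito}. By uniqueness, it commutes with the pointwise action of bounded operators on $E$.

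{\em Step 1:} Suppose that the driver is a given process $g\in L^2_\F(E)$. Put $k(s,\cdot)=\calZ g_s$. This defines an element of $L^2(0,1;L^2_\F(\g(H,E)))$, and $k(s,r)=0$ for $r>s$ since $g$ is adapted. Define
\begin{align*}
\eta_t&=S(1-t)\xi+\int_t^1S(s-t)g_s\,ds,\qquad Y_t=\E(\eta_t|\F_t),\\
Z_r&=S(1-r)(\calZ\xi)_r+\int_r^1S(s-r)k(s,r)\,ds.
\end{align*}
The function $Y$ is continuous with values in $L^2(\O;E)$, because $\eta$ is and Brownian martingales are continuous. The operator $\calZ$ commutes with Bochner integrals. Hence, for each $t$ and almost every $r>t$,
\[(\calZ\eta_t)_r=S(1-t)(\calZ\xi)_r+\int_r^1S(s-t)k(s,r)\,ds=S(r-t)Z_r.\]
Thus $\eta_t-Y_t=\int_t^1S(r-t)Z_r\,dW_H(r)$, which is \eqref{eq:BSDE}.

The solution is unique. Indeed, if $\xi=0$ and $g=0$, taking conditional expectations gives $Y=0$. The scalar It\^o isometry then gives $S(r-t)Z_r=0$ for all rational $t$ and almost all $r>t$. Letting $t\uparrow r$, we get $Z=0$.

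{\em Step 2:} Restrict Step 1 to the interval $[1-h,1]$. The formulas for $Y$ and $Z$, together with \eqref{eq:Zbound} and the Cauchy--Schwarz inequality, give
\[\sup_{t\in[1-h,1]}\|Y_t\|_{L^2(\O;E)}+\|Z\|_{L^2((1-h,1)\times\O;\g(H,E))}\le C'\big(\|\xi\|_{L^2(\O;E)}+\sqrt h\,\|g\|_{L^2((1-h,1)\times\O;E)}\big).\]
Here $C'$ depends only on $C$ and $\sup_{t\le1}\|S(t)\|$. Consider the map which sends $(y,z)$ to the solution with $g=f(\cdot,y,z)$. It is a strict contraction for the norm on the left if $h$ is small, depending only on $C'$ and the Lipschitz constant of $f$. This gives a unique solution on $[1-h,1]$. Repeating the argument with terminal value $Y_{1-h}$, we cover $[0,1]$ in finitely many steps.

(2)$\Rightarrow$(3) and (2)$\Rightarrow$(4) are clear. For (3)$\Rightarrow$(1), take $f=0$ and use Theorem \ref{thm:Ito}.

(4)$\Rightarrow$(1): If (1) fails, apply Theorem \ref{thm:flex} to a separable subspace $E_0$ without martingale cotype $2$. Formula \eqref{eq:driver} defines a Lipschitz function on all of $E$. For $\xi=0$ we obtain a bounded solution with $Y_0=y$ for each $y\in E_0$.
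\end{proof}

\section{Clark's formula without differentiability}\label{sec:Clark}

For a smooth functional $F$ of the Brownian path, Clark \cite{Cla} identified the integrand of $F(W)$ as a conditional expectation of the derivative of $F$. A Lipschitz map into a space without the Radon--Nikod\'ym property, such as $L^1$, may be nowhere differentiable. We show that the integrand exists nevertheless.

Let $\mathscr C^0$ be the space of continuous functions on $[0,1]$ vanishing at $0$, with the supremum norm $\|\cdot\|_0$. For $0<\alpha<\frac12$, let $\mathscr C^\alpha$ be the closure of the piecewise linear functions in $\mathscr C^0$ for the norm
\[\|w\|_\alpha=\sup_{s\ne t}\frac{|w(t)-w(s)|}{|t-s|^\alpha}.\]
Brownian motion is a Gaussian random variable in each of these spaces. We say that $E$ has \emph{property $(C_\alpha)$} if, for every Lipschitz map $F:\mathscr C^\alpha\to E$, the martingale of $F(W)$ is represented by an $E$-valued process. Let $q_E\in[2,\infty]$ be the infimum of all $q$ such that $E$ has Rademacher cotype $q$.

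\begin{theorem}\label{thm:Clark}
Let $E$ be a Banach space.
\begin{enumerate}[\rm(1)]
\item $E$ has property $(C_0)$ if and only if it contains no subspace isomorphic to $c_0$. In this case the integrand of $F(W)$ is bounded by the Lipschitz constant of $F$.
\item Let $0<\alpha<\frac12$. Then $E$ has property $(C_\alpha)$ if $\alpha<1/q_E$, and it does not if $\alpha>1/q_E$.
\end{enumerate}
\end{theorem}

\begin{remark}
The spaces $L^1$ and $S^1$ have property $(C_\alpha)$ for every $\alpha<\frac12$, although It\^o's theorem fails in them. For $L^p$ with $2<p<\infty$ the threshold is $\alpha=1/p$. We do not decide the endpoint $\alpha=1/q_E$ in (2).
\end{remark}

We use two classical results. The first is due to Bessaga and Pe\l czy\'nski (see \cite[Section 2.4]{AK}). If $E$ does not contain $c_0$ and the sums $\sum_{j\le n}\pm x_j$ are bounded uniformly in $n$ and the signs, then $\sum_jx_j$ converges. The second is due to Maurey and Pisier \cite{MP}. An infinite dimensional space $E$ contains $2$-isomorphic copies of $\ell^{q_E}_n$ for all $n$.

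\begin{proof}[Proof of Theorem \ref{thm:Clark}]
{\em Step 1:} Let $F:\mathscr C^\alpha\to E$ have Lipschitz constant $L$, and put $\xi=F(W)$. For $t\in[0,1)$, let $w\oplus_tw'$ be the path which follows $w$ up to time $t$ and has the increments of $w'$ afterwards. Let $W'$ be an independent copy of $W$. For a piecewise linear $h$ vanishing on $[0,t]$, define
\[D_t(h)=\E'\Big(F(W\oplus_tW')\int_0^1\dot h\,dW'\Big).\]
This is a version of $\E(\xi\int_0^1\dot h\,dW|\F_t^W)$, and it is linear in $h$. By the Cameron--Martin theorem,
\begin{equation}\label{eq:CM}
D_t(h)=\frac{d}{da}\Big|_{a=0}\E'F(W\oplus_tW'+ah).
\end{equation}
In particular $\|D_t(h)\|\le L\|h\|_\alpha$ pointwise.

Consider the ramps $r_{t,j}(s)=\min\{2^j(s-t)^+,1\}$ and the progressively measurable processes $Z^j_t=D_t(r_{t,j})$. Fix $x^*\in E^*$, and let $z$ be the It\^o integrand of $\lb\xi,x^*\rb$, extended by zero beyond time $1$. Then
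\[\lb Z^j_t,x^*\rb-z_t=\E\Big(2^j\int_t^{t+2^{-j}}z_s\,ds-z_t\,\Big|\,\F^W_t\Big),\]
and the right-hand side tends to zero in $L^2(\mu)$. Consequently, if $(Z^j)$ converges in measure in $E$, then its limit represents the martingale of $\xi$.

The function $h_{t,j}=r_{t,j+1}-r_{t,j}$ is a nonnegative tent of height $\frac12$ and slopes $\pm2^j$ over $[t,t+2^{-j}]$, restricted to $[0,1]$. We have $Z_t^{j+1}-Z_t^j=D_t(h_{t,j})$.

{\em Step 2:} Let $\alpha=0$ and assume that $E$ does not contain $c_0$. The tents are nonnegative and their sum over $j$ telescopes, so $\sum_jh_{t,j}\le1$. Therefore, for all $n$ and all signs,
\[\Big\|\sum_{j\le n}\pm(Z_t^{j+1}-Z_t^j)\Big\|\le L\Big\|\sum_{j\le n}\pm h_{t,j}\Big\|_0\le L.\]
By the Bessaga--Pe\l czy\'nski theorem, $(Z^j)$ converges pointwise. Since $\|Z^j\|\le L$, the limit is bounded by $L$.

{\em Step 3:} Let $\alpha>0$ and assume that $E$ has cotype $q<1/\alpha$, with constant $c_q$. Fix $j$ and put $\delta=2^{-j}$. For $t_0\in[0,\delta)$ let $t_i=t_0+i\delta$ and $h_i=h_{t_i,j}$, where $0\le i<2^j$. These tents lie over nonoverlapping intervals. Each sum $\sum_i\pm h_i$ has oscillation at most $1$ and is $\delta^{-1}$-Lipschitz. Hence $\|\sum_i\pm h_i\|_\alpha\le\delta^{-\alpha}$.

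For $\theta>0$ put $F_\theta(w)=\E F(w+\theta\sum_i\g_ih_i)$. This map is $L$-Lipschitz and smooth along the span of the $h_i$. Write $\partial_i$ for the derivative in the direction $h_i$. Then $\|\sum_i\pm\partial_iF_\theta(w)\|\le L\delta^{-\alpha}$, and the cotype inequality gives
\[\sum_i\|\partial_iF_\theta(w)\|^q\le(c_qL\delta^{-\alpha})^q,\qquad w\in\mathscr C^\alpha.\]
By \eqref{eq:CM} applied to $F_\theta$,
\[\E\Big(F_\theta(W)\int_0^1\dot h_i\,dW\,\Big|\,\F^W_{t_i}\Big)=\E\big(\partial_iF_\theta(W)\,\big|\,\F^W_{t_i}\big).\]
As $\theta\downarrow0$, the maps $F_\theta$ tend to $F$ uniformly. Jensen's inequality therefore yields
\[\sum_i\E\|Z^{j+1}_{t_i}-Z^j_{t_i}\|^q\le(c_qL\delta^{-\alpha})^q.\]
Integrating over $t_0\in[0,\delta)$, we obtain
\[\|Z^{j+1}-Z^j\|_{L^q(\mu;E)}\le c_qL\,2^{-j(1/q-\alpha)}.\]
Thus $(Z^j)$ converges in $L^q(\mu;E)$.

{\em Step 4:} Suppose that $c_0\subset E$. Enumerate the dyadic subintervals of $[0,1]$ as $[a_n,b_n]$, and put
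\[F(w)=(w(b_n)-w(a_n))_{n\ge1}.\]
By uniform continuity, $F$ is a bounded linear map from $\mathscr C^0$ to $c_0$. Suppose that an $E$-valued process $Z$ represents the martingale of $F(W)$. It is separably valued and is annihilated almost everywhere by each functional which vanishes on $c_0$. So it takes values in $c_0$ almost everywhere. Its $n$-th coordinate must be $\one_{[a_n,b_n]}(t)$. This is a contradiction, since every $t$ lies in infinitely many dyadic intervals.

{\em Step 5:} Suppose that $\alpha>1/q_E$. Then $q_E>2$, so $E$ is infinite dimensional. By the Maurey--Pisier theorem there are unit vectors $e^n_1,\dots,e^n_n$ in $E$ with $\|\sum_ia_ie_i^n\|\le2\|a\|_{\ell_n^{q_E}}$. Let $E_0$ be the closed span of all these vectors. The operators
\[F_n(w)=\sum_{i=1}^n\Big(w\big(\tfrac in\big)-w\big(\tfrac{i-1}n\big)\Big)e_i^n\]
have norm at most $2n^{1/q_E-\alpha}$ in $\calL(\mathscr C^\alpha,E_0)$, and this tends to zero. On the other hand, $G(F_n(W))=1$ almost everywhere, with $G$ as in \eqref{eq:G} for the space $E_0$.

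Apply Lemma \ref{lem:Baire} with $X=\calL(\mathscr C^\alpha,E_0)$ and $JF=F(W)$. It gives a bounded linear $F$ with $G(F(W))=\infty$ almost everywhere. As in the proof of Theorem \ref{thm:Ito}, the martingale of $F(W)$ is not represented by any $E$-valued process.
\end{proof}

\appendix

\section{Stochastic integration}\label{app:int}

A process $\Phi=\sum_{k=1}^n\one_{(t_{k-1},t_k]}\Phi_k$ is \emph{elementary} if each $\Phi_k$ is a simple $\F_{t_{k-1}}$-measurable random variable with values in the finite rank operators from $H$ to $E$. Its integral is defined in the obvious way.

As in \cite[Definition A.1]{OV}, a process $\Phi$ is \emph{stochastically integrable} on $[0,1]$ if there are elementary processes $\Phi^n$ such that
\begin{enumerate}[(i)]
\item $(\Phi^n)^*x^*\to\Phi^*x^*$ in $L^0(\O;L^2(0,1;H))$ for all $x^*\in E^*$;
\item $\int_0^\cdot\Phi^n\,dW_H$ converges in $L^0(\O;C([0,1];E))$.
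\end{enumerate}
The limit in (ii) is the stochastic integral of $\Phi$. For Brownian filtrations, the passage from weak to strong integrals is a simple density argument.

\begin{lemma}\label{lem:dense}
Let $E$ be any Banach space, let $\F=\F^{W_H}$, and let $\xi\in L^2(\O,\F_1;E)$. There are elementary processes $\Phi^n$ with $\int_0^1\Phi^n\,dW_H\to\xi-\E\xi$ in $L^2(\O;E)$, and $\E(\xi|\F_t)$ has a continuous version $M$. If $\Phi$ represents $M$, then $\Phi$ is stochastically integrable with integral $M-M_0$.
\end{lemma}

\begin{proof}
Approximate $\xi-\E\xi$ by finite sums $\sum_i\xi_ix_i$, where $x_i\in E$ and the $\xi_i$ are centered and real-valued. By the scalar representation theorem, each $\xi_i$ is an $L^2$-limit of integrals of elementary processes. This gives the $\Phi^n$.

By Doob's inequality, their indefinite integrals converge in $L^2(\O;C([0,1];E))$. The limit is a version of $\E(\xi|\F_t)-\E\xi$. If $\Phi$ represents $M$, then (i) follows from the It\^o isometry applied to $\lb\xi,x^*\rb$.
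\end{proof}

\section{Martingale cotype}\label{app:cotype}

A \emph{Paley--Walsh martingale} has the form $f_k=\sum_{j\le k}r_jv_j(r_1,\dots,r_{j-1})$, where the $r_j$ are independent symmetric signs. The following result is due to Pisier \cite{Pis75}; see also \cite[Chapter 10]{Pis16}.

\begin{proposition}\label{prop:Pisier}
A Banach space has martingale cotype $2$ if and only if \eqref{eq:cotype} holds for Paley--Walsh martingales, and if and only if it has an equivalent norm such that, for some $c>0$,
\begin{equation}\label{eq:convex}
\Big\|\frac{x+y}2\Big\|^2+c\Big\|\frac{x-y}2\Big\|^2\le\frac{\|x\|^2+\|y\|^2}2,\qquad x,y\in E.
\end{equation}
Such a space is reflexive.
\end{proposition}

It is enough to test \eqref{eq:cotype} on bounded martingales. This is a standard application of Burkholder's good-$\lambda$ method \cite{Bur}, and we include the proof.

\begin{lemma}\label{lem:goodlambda}
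Suppose that $\sum_j\E\|v_j\|^2\le\Lambda$ for all Paley--Walsh martingales in the unit ball of $E$. Then $E$ has martingale cotype $2$.
\end{lemma}

\begin{proof}
Let $(f_k)_{k\le n}$ be any Paley--Walsh martingale. The sequences
\[s_k=\Big(\sum_{j\le k}\|v_j\|^2\Big)^{1/2},\qquad w_k=\max_{j\le k}\big(\|f_{j-1}\|+\|v_j\|\big)\]
are predictable and nondecreasing, and $w_n\le3\max_k\|f_k\|$. Fix $\lambda,\delta>0$ and put
\[u_k=\one_{\{s_k>\lambda,\ w_k\le\delta\lambda\}}v_k.\]
The indices at which the indicator equals one form an interval. So the partial sums of $\sum_kr_ku_k$ are increments of $f$, and their norm is at most $2\delta\lambda$.

Let $\nu$ be the first $k$ with $s_k>\lambda$. The event $\{\nu=k\}$ depends only on $r_1,\dots,r_{k-1}$. Conditioning on these signs and using the hypothesis, we get
\[\E\sum_k\|u_k\|^2\le4\Lambda\delta^2\lambda^2\,\P(s_n>\lambda).\]
On the event $\{s_n>2\lambda,\ w_n\le\delta\lambda\}$ we have $\sum_k\|u_k\|^2>3\lambda^2$. Hence
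\[\P(s_n>2\lambda)\le\P(w_n>\delta\lambda)+\tfrac43\Lambda\delta^2\,\P(s_n>\lambda).\]
Choose $\delta$ with $\frac43\Lambda\delta^2\le\frac18$ and integrate against $2\lambda\,d\lambda$. With Doob's inequality this gives
\[\E s_n^2\le8\delta^{-2}\,\E w_n^2\le288\,\delta^{-2}\,\E\|f_n\|^2.\]
The lemma now follows from Proposition \ref{prop:Pisier}.
\end{proof}

\end{document}
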